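\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}

\title[Toric Serrin domains of $\sss^3$]{A short construction of non-isoparametric Serrin domains of $\sss^3$ with toric boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Riemannian domain $\Omega$ is a \textit{Serrin domain} if the solution of
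\[
-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\]
has constant normal derivative. Bisterzo and Sakaguchi proved that $\sss^3$ contains Serrin domains of small volume, and others of almost full volume, whose boundary is connected and isometric to no geodesic sphere and to no Clifford torus. We give a short proof that yields both families at once. A change of variables turns the problem into a single boundary value problem on a fixed solid torus, whose linearization can be read off directly. The spectral hypotheses of the Crandall--Rabinowitz theorem then follow from the monotonicity of the potential in one ordinary differential equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth bounded domain $\Omega$ of a Riemannian manifold, with exterior unit normal $\nu$, and write $\Delta=\operatorname{div}\nabla$. The overdetermined torsion problem asks for a function $u$ with
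\begin{equation}\label{Eq:Serrin}
\begin{cases}
-\Delta u=1 & \text{in }\Omega\\
u=0 & \text{on }\partial\Omega\\
\partial_\nu u=\text{const.} & \text{on }\partial\Omega.
\end{cases}
\end{equation}

\begin{definition}
We call $\Omega$ a \textnormal{Serrin domain} when \eqref{Eq:Serrin} is solvable.
\end{definition}

Balls are the only Serrin domains of Euclidean space, by the theorem of J.~Serrin \cite{Se71} (see also H.~F.~Weinberger \cite{We71}). R.~Molzon \cite{Mo91} and S.~Kumaresan and J.~Prajapat \cite{KP98} reached the same conclusion in hyperbolic space and in a hemisphere. The whole sphere also contains the symmetric bands around an equator, which suggests a weaker form of rigidity.
\begin{enumerate}
\item[1.] \textit{Must the boundary components of a Serrin domain of the sphere be geodesic spheres?}
\end{enumerate}
They need not be. M.~M.~Fall, I.~A.~Minlend and T.~Weth \cite{FMW18} obtained counterexamples with two boundary components by deforming the bands. Explicit ones with connected boundary come from isoparametric hypersurfaces \cite{Sh00}. To describe them in dimension three, write the points of $\sss^3\subset\cc^2$ as
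\[
(z,w)=\big(\sin\theta\, e^{i\eta},\ \cos\theta\, e^{i\xi}\big),\qquad \theta\in\big[0,\tfrac\pi2\big],\quad \eta,\xi\in\sss^1=\rr/2\pi\mathbb{Z}.
\]
For $0<T<\frac\pi2$ the tube $\Omega_T=\{\theta<T\}$ has volume $|\sss^3|\sin^2T$ and is bounded by a Clifford torus. The function $\frac12\log(\cos\theta/\cos T)$ solves \eqref{Eq:Serrin} in it.
\begin{enumerate}
\item[2.] \textit{Up to isometries, do the balls and the tubes $\Omega_T$ exhaust the Serrin domains of $\sss^3$ with connected boundary?}
\end{enumerate}
A.~Bisterzo and S.~Sakaguchi showed that they do not \cite[Theorem 1.3]{BS25}. Our purpose is to give a simpler proof of their theorem, which we state in the following precise form. Throughout, $\alpha\in(0,1)$ is fixed.

\begin{theorem}\label{Thm:Main}
Let $\beta$ be one of the two angles $\xi$, $\eta$. For each integer $n\ge2$ there are $T_n\in(0,\frac\pi2)$, $\e>0$ and a continuous curve $(-\e,\e)\ni s\mapsto\rho_s\in C^{2,\alpha}(\sss^1)$, with $\rho_0\equiv T_n$, such that for $0<|s|<\e$ the set $\Omega^s=\{\theta<\rho_s(\beta)\}$ is a Serrin domain of $\sss^3$ and
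\begin{enumerate}
\item $\partial\Omega^s$ is a real-analytic torus; in particular it is connected;
\item $\partial\Omega^s$ is isometric to no geodesic sphere and to no Clifford torus;
\item $|\Omega^s|<\frac{15}{n^2}|\sss^3|$ if $\beta=\xi$, and $|\Omega^s|>\big(1-\frac{15}{n^2}\big)|\sss^3|$ if $\beta=\eta$.
\end{enumerate}
\end{theorem}

Thus the two choices of $\beta$ give two families of perturbed tubes, whose volumes approach $0$ and $|\sss^3|$ respectively as $n\to\infty$.

\subsection{Main tool and structure of the paper}
As in \cite{FMW18,BS25}, the domains come from bifurcation at a simple eigenvalue \cite[Theorem 1.7]{CR71}.

\begin{theorem}[Crandall--Rabinowitz]\label{Thm:CR}
Let $A,B$ be Banach spaces, let $\mathcal O\subset\rr\times A$ be an open neighbourhood of $\rr\times\{0\}$, and let $H\in C^2(\mathcal O;B)$ satisfy $H(\tau,0)=0$ for all $\tau$. Put $\LL_\tau=D_\psi H(\tau,0)$. Assume that, for some $\tau_*$,
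\begin{enumerate}
\item $\ker\LL_{\tau_*}$ is spanned by a vector $a\neq0$;
\item $\operatorname{Im}\LL_{\tau_*}$ has codimension one;
\item $\partial_\tau\LL_\tau|_{\tau=\tau_*}\,a\notin\operatorname{Im}\LL_{\tau_*}$.
\end{enumerate}
Then there is a continuous curve $s\mapsto(\tau(s),\chi(s))\in\rr\times A$, defined near $0$ and equal to $(\tau_*,0)$ at $s=0$, such that $H\big(\tau(s),s(a+\chi(s))\big)=0$.
\end{theorem}

Besides the solvability of the Dirichlet problem, we use two classical facts on elliptic equations.
\begin{enumerate}
\item[(E1)] Let $N$ be the closure of a smooth bounded domain of $\rr^3$, equipped with any smooth metric, and let $X$ be a smooth vector field pointing strictly outwards along $\partial N$. Then $\psi\mapsto\big(\Delta\psi,(X\psi+\psi)|_{\partial N}\big)$ is an isomorphism from $C^{2,\alpha}(N)$ onto $C^{0,\alpha}(N)\times C^{1,\alpha}(\partial N)$; see \cite[Theorem 6.31]{GT}.
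\item[(E2)] If the metric is analytic, $\Omega$ is of class $C^{2,\alpha}$ and $u\in C^{2,\alpha}(\overline\Omega)$ solves \eqref{Eq:Serrin} with a nonzero constant, then $\partial\Omega$ is analytic; see \cite{KN77}. This serves only to upgrade the regularity of the domains once they are constructed.
\end{enumerate}

The proof in \cite{BS25}, the only earlier one we know of, follows the scheme of \cite{FMW18}. It differentiates a nonlinear Dirichlet-to-Neumann operator with respect to the domain. It then studies the eigenvalues separately for each family, through Frobenius expansions at two singular points and several barrier arguments. Finally it uses two-sided growth bounds on the eigenvalues to invert the linearization in Sobolev spaces. Two choices allow us to omit these steps.

First, we work with the variable $t=\log\tan\theta$. Both families are then governed by the equation $f''=k^2p(t)f$, where $p$ is a logistic function that increases for one family and decreases for the other.

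Second, we deform a fixed solid torus by $t\mapsto t+\phi$, and we let the same function $\phi$ determine the solution $u$. The Dirichlet condition then holds identically, the Neumann condition becomes an explicit formula, and the linearization is a Robin problem, to which (E1) applies.

Several ingredients have precedents. Subtracting the radial solution, so that the remainder is constant on the trivial branch, and using a Riccati equation in the radius are both ideas of \cite{FMW18}, also used in \cite{BS25}. The bifurcating modes $\cos n\xi$ and $\cos n\eta$ were identified in \cite{BS25}. Encoding the domain and the solution in one unknown is in the spirit of the hodograph method of \cite{KN77}. It was used for other overdetermined bifurcation problems in \cite{FMW23} and, with a Robin linearization, by Minlend \cite{Mi23} and by J.~Basulto and N.~Kamburov \cite{BK26}. No result of \cite{BK26,BS25,FMW18,FMW23,Mi23} is used below.

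Section \ref{Sec:Prelim} sets up the operator $H$ and its linearization, Section \ref{Sec:Eigen} locates the bifurcation points, and Section \ref{Sec:Bif} proves Theorem \ref{Thm:Main}.

\section{Notation and preliminaries}\label{Sec:Prelim}

\subsection{Setting}
We identify $M=\sss^3\setminus\{w=0\}$ with $\cc\times\sss^1$ through the smooth coordinates $(y,\xi)$, where $y=z/|w|=\tan\theta\,e^{i\eta}$, and we put
\[
t=\log|y|=\log\tan\theta .
\]
The field $\partial_t=\sin\theta\cos\theta\,\partial_\theta$ equals $y\cdot\nabla_y$. It is therefore smooth on $M$ and vanishes on the core circle $\{y=0\}$. Hence, for every function $f$ of class $C^2$ near the core,
\begin{equation}\label{Eq:Core}
f\text{ stays bounded and } f_t,\,f_{tt}\to0\quad\text{uniformly as }t\to-\infty .
\end{equation}

The two families are treated together by means of the notation
\[
\begin{array}{llll}
\beta=\xi,&\ \gamma=\eta,&\ \kappa=1,&\ p=\sin^2\theta\qquad\text{(small volume)},\\[2pt]
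\beta=\eta,&\ \gamma=\xi,&\ \kappa=-1,&\ p=\cos^2\theta\qquad\text{(large volume)}.
\end{array}
\]
In both cases
\[
p=p(t)=\frac1{1+e^{-2\kappa t}},\qquad \kappa p'>0 .
\]
A function is \textit{symmetric} if it is independent of $\gamma$ and even in $\beta$. The round metric is
\[
g=\sin^2\theta\cos^2\theta\,\dd t^2+\sin^2\theta\,\dd\eta^2+\cos^2\theta\,\dd\xi^2,
\]
with volume density $\sin^2\theta\cos^2\theta$. So, for symmetric $f$,
\begin{equation}\label{Eq:Lap}
|\nabla f|^2=\frac{f_t^2+pf_\beta^2}{\sin^2\theta\cos^2\theta},\qquad
\Delta f=\frac{f_{tt}+pf_{\beta\beta}}{\sin^2\theta\cos^2\theta}.
\end{equation}
In particular $v(t)=-\frac14\log(1+e^{2t})$ defines a smooth function on $M$, and
\begin{equation}\label{Eq:v}
v'=-\tfrac12\sin^2\theta,\qquad -\Delta v=1 .
\end{equation}

\subsection{The operator $H$}
Let $N=\{|y|\le1\}$, a closed solid torus with boundary $\{t=0\}$. Denote by $A$ and $B$ the subspaces of symmetric elements of $C^{2,\alpha}(N)$ and of $C^{0,\alpha}(N)\times C^{1,\alpha}(\partial N)$. For $\phi\in A$ with $1+\phi_t>0$ on $N$, define
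\[
\Phi_\phi(y,\xi)=\big(e^{\phi(y,\xi)}y,\ \xi\big),\qquad\text{that is,}\qquad t\mapsto t+\phi(t,\beta).
\]
This map has Jacobian $e^{2\phi}(1+\phi_t)>0$ and is strictly increasing along each ray from the core. It is thus a $C^{2,\alpha}$ diffeomorphism from $N$ onto the closure of
\[
D_\phi=\big\{\tan\theta<e^{\phi(0,\beta)}\big\}.
\]
We write $\Delta_\phi$ for the Laplacian of the metric $\Phi_\phi^*g$ on $N$. On the open set $\mathcal O=\{(\tau,\psi)\in\rr\times A:1+\psi_t>0\text{ on }N\}$ we define
\begin{equation}\label{Eq:H}
H(\tau,\psi)=\left(\frac{\Delta_{\tau+\psi}\big[v(\tau+\psi)\big]}{v'(\tau)},\ \
\Big[1+\psi_t-e^{\psi}\sqrt{1+p(\tau+\psi)\,\psi_\beta^2}\,\Big]_{\partial N}\right),
\end{equation}
where $v(\tau+\psi)$ and $p(\tau+\psi)$ are compositions with the one-variable functions $v$ and $p$.

In local charts, the two components of $H$ are smooth functions of the point, of $\tau$, and of the derivatives of $\psi$ of order at most two and at most one, respectively. They are symmetric, because rotations in $\gamma$ and the reflection in $\beta$ are isometries commuting with $\Phi_{\tau+\psi}$. Hence $H:\mathcal O\to B$ is smooth. Clearly $H(\tau,0)=0$.

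\begin{lemma}\label{Lem:Reduction}
If $H(\tau,\psi)=0$, then $D_{\tau+\psi}$ is a Serrin domain with analytic boundary.
\end{lemma}

\begin{proof}
Let $\phi=\tau+\psi$. The vanishing of the first component of $H$ says that $h=v(\phi)\circ\Phi_\phi^{-1}$ is harmonic in $D_\phi$. So $u=v-h\in C^{2,\alpha}(\overline{D_\phi})$ solves $-\Delta u=1$, and
\[
u(t+\phi,\beta)=v(t+\phi)-v(\phi),\qquad\phi=\phi(t,\beta).
\]
Setting $t=0$ gives $u=0$ on $\partial D_\phi$. Differentiating the same identity in $t$ and in $\beta$ at $t=0$ gives
\[
(1+\phi_t)\,u_t=v'(\phi),\qquad u_\beta=-\phi_\beta\,u_t
\]
at the corresponding point of $\partial D_\phi$, where $\tan\theta=e^\phi$. By \eqref{Eq:Lap}, \eqref{Eq:v} and the vanishing of the second component of $H$,
\[
|\nabla u|=\frac{e^{\phi}\sqrt{1+p(\phi)\,\phi_\beta^2}}{2(1+\phi_t)}=\frac{e^\tau}{2}\qquad\text{on }\partial D_\phi .
\]
Since $u_t<0$ there, $\partial_\nu u=-e^\tau/2$. Analyticity follows from (E2).
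\end{proof}

\subsection{Linearization and spectrum}
Every $\Delta_\phi$ annihilates constants, so
\[
\Delta_{\tau+\e\psi}\big[v(\tau+\e\psi)\big]=\Delta_{\tau+\e\psi}\big[v(\tau+\e\psi)-v(\tau)\big]=\e\,v'(\tau)\,\Delta_\tau\psi+O(\e^2).
\]
The square root in \eqref{Eq:H}, evaluated at $\e\psi$, is $1+O(\e^2)$. Therefore
\begin{equation}\label{Eq:L}
\LL_\tau\psi:=D_\psi H(\tau,0)\psi=\big(\Delta_\tau\psi,\ (\psi_t-\psi)|_{\partial N}\big).
\end{equation}
By \eqref{Eq:Lap}, the equation $\Delta_\tau\psi=0$ reads $\psi_{tt}+p(t+\tau)\psi_{\beta\beta}=0$. Separation of variables leads to
\begin{equation}\label{Eq:ODE}
f''=k^2p\,f,\qquad k=0,1,2,\dots
\end{equation}
We call a solution of \eqref{Eq:ODE} \textit{regular} if it satisfies \eqref{Eq:Core}.

\begin{lemma}\label{Lem:Modes}
For each $k\ge0$, the regular solutions of \eqref{Eq:ODE} are the multiples of a single positive function $f_k$ on $\rr$. Moreover $f_k(t)\cos k\beta$ is smooth and harmonic on $M$, and $f_k'>0$ if $k\geq1$.
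\end{lemma}

\begin{proof}
Two regular solutions are proportional, because their Wronskian is constant and tends to $0$ at $-\infty$. Take $f_0=1$. For $k\ge1$, let $h\in C^\infty(N)$ be the $g$-harmonic function equal to $\cos k\beta$ on $\partial N$. It is symmetric by uniqueness. Since $\partial_\beta$ is a Killing field, $h_{\beta\beta}+k^2h$ is harmonic, and it vanishes on $\partial N$, hence everywhere. Thus $h=f_k(t)\cos k\beta$, where $f_k$ is a regular solution of \eqref{Eq:ODE} with $f_k(0)=1$. Continuing $f_k$ to $\rr$ by \eqref{Eq:ODE} extends $h$ harmonically to $M$. Finally,
\[
f_kf_k'=\int_{-\infty}^t\big((f_k')^2+k^2pf_k^2\big)>0,
\]
so $f_k$ and $f_k'$ never vanish, and both are positive.
\end{proof}

Put
\[
q_k=\frac{f_k'}{f_k},\qquad a_{k,\tau}=\frac{f_k(t+\tau)}{f_k(\tau)}\cos k\beta .
\]
By Lemma \ref{Lem:Modes}, $\tau\mapsto a_{k,\tau}$ is a smooth curve in $A$, and
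\begin{equation}\label{Eq:Eigen}
\LL_\tau a_{k,\tau}=\big(0,\ (q_k(\tau)-1)\cos k\beta\big).
\end{equation}
The numbers $q_k(\tau)$ are Steklov-type eigenvalues of the tube $\{t<\tau\}$, and we look for the values of $\tau$ at which one of them equals $1$.

\section{Properties of the eigenvalues}\label{Sec:Eigen}

\begin{proposition}\label{Prop:Eigen}
The functions $q_k$ satisfy:
\begin{enumerate}
\item $q_j<q_k$ on $\rr$ whenever $0\le j<k$;
\item $\kappa q_k'>0$ on $\rr$ for every $k\ge1$;
\item for every $n\ge2$ there is a unique $\tau_n\in\rr$ with $q_n(\tau_n)=1$, and $p(\tau_n)<15/n^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (1) and (2) follow from the identities
\begin{align*}
f_jf_k\,(q_k-q_j)&=f_jf_k'-f_j'f_k=(k^2-j^2)\int_{-\infty}^tp\,f_jf_k,\\
f_k^2\,q_k'&=f_kf_k''-(f_k')^2=k^2\int_{-\infty}^tp'f_k^2 .
\end{align*}
In each line, the middle expression tends to $0$ at $-\infty$ by \eqref{Eq:Core}, and its derivative is computed from \eqref{Eq:ODE}.

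For (3) we use the Riccati equation
\begin{equation}\label{Eq:Riccati}
q_n'+q_n^2=n^2p .
\end{equation}
By (2), $q_n$ is a positive, strictly increasing function of $\kappa t$. As $\kappa t\to-\infty$ it has a finite limit $\ell$, while $p\to0$. Then $q_n'\to-\ell^2$, which forces $\ell=0$. If $q_n$ stayed below $1$, it would have a limit $\ell'\le1$ as $\kappa t\to+\infty$, where $p\to1$. Then $q_n'\to n^2-(\ell')^2>0$, which is impossible for a bounded function. Hence $q_n$ takes the value $1$ exactly once.

On the unit interval $I$ with endpoints $\tau_n-\kappa$ and $\tau_n$ we have $0<q_n\le1$. Integrating \eqref{Eq:Riccati} over $I$ gives
\[
n^2\,p(\tau_n-\kappa)\le n^2\int_Ip\le2 .
\]
The formula for $p$ shows that $p(\tau_n)\le e^2p(\tau_n-\kappa)$, and $2e^2<15$.
\end{proof}

\begin{remark}
For $\beta=\xi$ and $n=2$ everything is explicit: $f_2=\frac12(1+e^{2t})$, $q_2=2\sin^2\theta$ and $\tau_2=0$. The corresponding branch issues from the tube bounded by the minimal Clifford torus.
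\end{remark}

\section{Bifurcation argument}\label{Sec:Bif}

\subsection{Functional properties}

\begin{proposition}\label{Prop:CR}
For every $n\ge2$, the map $H$ satisfies the hypotheses of Theorem \ref{Thm:CR} with $\tau_*=\tau_n$ and $a=a_{n,\tau_n}$.
\end{proposition}

\begin{proof}
Write $\LL=\LL_{\tau_n}$. Suppose that $\psi\in A$ and $\LL\psi=(0,b)$, and let
\[
\psi_k(t)=\int_0^{2\pi}\psi(t,\beta)\cos k\beta\,\dd\beta,\qquad t\le0 .
\]
Then $\psi_k''=k^2p(t+\tau_n)\psi_k$, and $\psi_k$ satisfies \eqref{Eq:Core}. By Lemma \ref{Lem:Modes}, $\psi_k(t)=c_kf_k(t+\tau_n)/f_k(\tau_n)$ for some constant $c_k$. The boundary condition becomes
\begin{equation}\label{Eq:Fourier}
\big(q_k(\tau_n)-1\big)\,c_k=\int_0^{2\pi}b\cos k\beta\,\dd\beta\qquad(k\ge0).
\end{equation}
By Proposition \ref{Prop:Eigen}, the factor $q_k(\tau_n)-1$ vanishes exactly when $k=n$.

\textit{Kernel.} If $b=0$, then \eqref{Eq:Fourier} gives $c_k=0$ for $k\ne n$, so the symmetric function $\psi$ is a multiple of $a$. Conversely, $\LL a=0$ by \eqref{Eq:Eigen}.

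\textit{Range.} The solid torus $N$ embeds smoothly in $\rr^3$, so (E1) applies to $\psi\mapsto\big(\Delta_{\tau_n}\psi,(\psi_t+\psi)|_{\partial N}\big)$. By uniqueness, symmetric data have symmetric solutions, so this map is an isomorphism from $A$ onto $B$. It differs from $\LL$ by the compact operator $\psi\mapsto(0,2\psi|_{\partial N})$. Hence $\LL$ is Fredholm of index zero, and its range has codimension one.

\textit{Transversality.} Taking $k=n$ in \eqref{Eq:Fourier} shows that $(0,\cos n\beta)\notin\operatorname{Im}\LL$. Differentiating \eqref{Eq:Eigen}, with $k=n$, at $\tau=\tau_n$ gives
\[
\partial_\tau\LL_\tau|_{\tau=\tau_n}\,a=q_n'(\tau_n)\,(0,\cos n\beta)-\LL\big(\partial_\tau a_{n,\tau}|_{\tau=\tau_n}\big).
\]
This is not in $\operatorname{Im}\LL$, because $q_n'(\tau_n)\ne0$ by Proposition \ref{Prop:Eigen}(2).
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}
Fix $n\ge2$, and let $(\tau(s),\chi(s))$ be the curve given by Theorem \ref{Thm:CR} and Proposition \ref{Prop:CR}. Since $a=\cos n\beta$ on $\partial N$, Lemma \ref{Lem:Reduction} shows that $\Omega^s=\{\theta<\rho_s(\beta)\}$ is a Serrin domain with analytic boundary, where
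\[
\log\tan\rho_s=\tau(s)+s\big(\cos n\beta+\chi(s)|_{\partial N}\big).
\]
The curve $s\mapsto\rho_s$ is continuous in $C^{2,\alpha}(\sss^1)$, and $\rho_0\equiv T_n:=\arctan e^{\tau_n}$. As $\chi(s)\to0$ uniformly when $s\to0$, the function $\rho_s$ is nonconstant for small $s\ne0$.

(1) The boundary $\partial\Omega^s$ is a graph over the torus $\sss^1\times\sss^1$ of the angles $(\eta,\xi)$.

(2) Being a torus, $\partial\Omega^s$ is not homeomorphic to a sphere. It is invariant under rotations in $\gamma$, so its metric is $\dd x^2+r(x)^2\,\dd\gamma^2$. Here $x$ is arc length along a curve $\gamma=\text{const.}$, and $r=\sin\rho_s$ if $\beta=\xi$, while $r=\cos\rho_s$ if $\beta=\eta$. The function $r$ is periodic and nonconstant, so the Gauss curvature $-r''/r$ does not vanish identically. Every Clifford torus is flat, so none is isometric to $\partial\Omega^s$.

(3) The number $p(\tau_n)$ equals $\sin^2T_n=|\Omega_{T_n}|/|\sss^3|$ if $\beta=\xi$, and $\cos^2T_n=1-|\Omega_{T_n}|/|\sss^3|$ if $\beta=\eta$. By Proposition \ref{Prop:Eigen}(3), the required strict inequality holds at $s=0$. It persists for small $s$, since $|\Omega^s|$ is continuous in $s$. \qed

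\begin{thebibliography}{99}

\bibitem{BK26} J.~Basulto and N.~Kamburov, \textit{Nontrivial periodic solutions to the one-phase free boundary problem}, arXiv:2610.05257 (2026).

\bibitem{BS25} A.~Bisterzo and S.~Sakaguchi, \textit{Non-isoparametric Serrin domains of $\sss^3$ with connected toric boundary}, arXiv:2511.16531 (2025).

\bibitem{CR71} M.~G.~Crandall and P.~H.~Rabinowitz, \textit{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{FMW18} M.~M.~Fall, I.~A.~Minlend and T.~Weth, \textit{Serrin's overdetermined problem on the sphere}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~3.

\bibitem{FMW23} M.~M.~Fall, I.~A.~Minlend and T.~Weth, \textit{The Schiffer problem on the cylinder and on the $2$-sphere}, arXiv:2303.17036 (2023).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

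\bibitem{KN77} D.~Kinderlehrer and L.~Nirenberg, \textit{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{KP98} S.~Kumaresan and J.~Prajapat, \textit{Serrin's result for hyperbolic space and sphere}, Duke Math. J. \textbf{91} (1998), 17--28.

\bibitem{Mi23} I.~A.~Minlend, \textit{Overdetermined problems with sign-changing eigenfunctions in unbounded periodic domains}, arXiv:2307.07784 (2023).

\bibitem{Mo91} R.~Molzon, \textit{Symmetry and overdetermined boundary value problems}, Forum Math. \textbf{3} (1991), 143--156.

\bibitem{Se71} J.~Serrin, \textit{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{Sh00} V.~E.~Shklover, \textit{Schiffer problem and isoparametric hypersurfaces}, Rev. Mat. Iberoamericana \textbf{16} (2000), 529--569.

\bibitem{We71} H.~F.~Weinberger, \textit{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

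\end{thebibliography}

\end{document}
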